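\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Deciding whether a knot is positive is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is NP-hard to decide whether a knot is positive, even when the knot is given by a diagram with exactly one negative crossing. It follows that recognizing homogeneous knots is NP-hard, and that unless $\mathrm{NP}=\mathrm{coNP}$, no system of efficiently checkable obstructions separates positive knots from almost-positive knots. The proof uses the second coefficient of the Jones polynomial to read a truth assignment from an arbitrary positive diagram.
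\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Suppose that a knot has an almost-positive diagram, that is, a diagram with exactly one negative crossing. How can we tell whether it also has a positive diagram? Most properties of positive knots are of no help, because almost-positive knots share them. For instance, both kinds of knot are strongly quasipositive \cite{Ru99,FLL}.

This question led Buchanan \cite{Bu1} to the inequality $\max\deg V\le 4\min\deg V$ for the Jones polynomial of a fibered positive knot. It settled the last seven open cases up to twelve crossings \cite{AT17}, which Stoimenow also settled independently. Buchanan then found inequalities for two more classes of positive links \cite{Bu2}, and there are further obstructions from Khovanov homology \cite{KMMS,Ma}. Behind this work is the wish for a complete and usable test. Rudolph \cite{Ru99} asked for a geometric condition that picks out the positive links among the strongly quasipositive ones, much as Greene \cite{Gr} and Howie \cite{Ho} later characterized alternating knots. Baader \cite{Baa} showed that homogeneity, which is defined by diagrams, is such a condition for knots.

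We show that every complete test must be computationally hard.

\subsection{Main Results}

Our main result is the following.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{It is NP-hard to decide whether a given almost-positive knot diagram represents a positive knot.}
\medskip

So unless $\mathrm P=\mathrm{NP}$, no condition that answers Rudolph's question can be tested in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, non-positivity cannot even be certified in polynomial time, and this rules out any complete list of efficiently checkable obstructions. We also deduce that recognizing homogeneous knots is NP-hard (Corollary \ref{cor}).

We build a link in which each variable of a Boolean formula is a flype, and each clause is a pair of parallel components with a limited supply of crossings. The difficulty is to control \emph{all} positive diagrams of this link, since there is no flyping theorem for positive diagrams. We do this with Stoimenow's formula for the second Jones coefficient, the starting point of \cite{Bu1}, applied to many sublinks at once. We then pass to knots by showing that highly twisted annuli can be deplumbed without losing positivity (Theorem \ref{deplumb}).

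\begin{remark}
Positivity of knots is decidable, because the size of a reduced positive diagram is bounded in terms of the knot \cite{St03}. Kegel and Ren \cite{KR} recently proved that strong quasipositivity is decidable. Several other problems about links are known to be NP-hard \cite{MRST,KT}, but we know of no earlier hardness result for positivity, even for links. We do not prove membership in NP, and our knots are not fibered. The theorem also does not exclude a complete test by invariants that are themselves hard to compute.
\end{remark}

\section{Encoding a formula in an almost-positive knot}

All links are oriented. We use the following notation and terms.
\begin{itemize}
\item $c(D)$ is the number of crossings of a diagram $D$, and $g(K)$ is the genus of a knot $K$.
\item The \textbf{Seifert graph} of $D$ has a vertex for each Seifert circle and an edge for each crossing. It is bipartite. Merging parallel edges gives the \textbf{reduced Seifert graph}.
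\item $V_1$ is the coefficient of $t^{d+1}$ in the Jones polynomial, where $d$ is the minimum degree.
\item The \textbf{linking graph} of a link has a vertex for each component and an edge for each pair with non-zero linking number.
\end{itemize}
Oriented curves in general position in the plane underlie exactly one positive diagram. We therefore describe a diagram by its curves, and \emph{every crossing is positive unless we say otherwise}.

A \textbf{formula} will be a conjunction of non-empty clauses, each a disjunction of literals in distinct variables. We require that each clause is either a \textbf{north clause}, with no negated variables, or a \textbf{south clause}, with only negated variables. Satisfiability remains NP-hard under this restriction: in an arbitrary instance, replace each literal $\neg x$ by a new variable $x'$, and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$.

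\subsection{The link of a formula}

\begin{definition}
A \textbf{Plate} is a collection of simple closed curves, called \textbf{rings}, that are all counterclockwise or all clockwise and are arranged as follows. The \textbf{rim} is a cyclic row of rings in which the discs of consecutive rings overlap in a lens. Outside the rim are some rings called \textbf{doors}. Each door overlaps its own \textbf{connector} ring in a lens, and the connector overlaps one ring of the rim in a lens. There are no other overlaps. Rim rings carrying connectors are at least three steps apart. The doors are grouped into \textbf{ports} of three consecutive doors.
\end{definition}

Consider nested finger-shaped regions whose boundaries are oriented in the same sense as the rings. We say that these boundary arcs \textbf{pass through} a port if each of its three doors reaches into the innermost finger, crossing each arc twice, and the fingers miss the rest of the Plate.

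Let $\varphi$ be a formula. Add two \textbf{dummy} variables that occur in no clause, and let $\tau$ be a truth assignment. We build a diagram $D(\tau)$ in four steps.

\smallskip
\emph{Step 1: Plates.} Along a horizontal line place one \textbf{box} for each variable, with the two dummies at the right end. Each box contains a Plate, its \textbf{pivot}, with a north port and a south port. The rectangles just above and below a box are its north and south \textbf{necks}. Far above the boxes is a long counterclockwise Plate, the north \textbf{ground}.

\smallskip
\emph{Step 2: Cords.} For each variable, take a vertical segment from its north neck to a port of the north ground. For each north clause, take a tree made of a horizontal segment, legs running down from it to the north necks of the variables of the clause, and one leg running up to a port of the ground that lies to the left of all boxes. Different trees use different ports of the ground.

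For each variable, draw the boundary of a thin neighborhood of its segment. This is its north \textbf{holder}. For each north clause, draw the boundaries of two neighborhoods of its tree of almost equal width. These are its \textbf{twins}. Holders and twins are called \textbf{cords}. We orient them counterclockwise and put them in general position. We use different widths for different trees, and make the holders the widest. Each cord passes through the port at the top of its tree, called its \textbf{anchor}, and is left open where it reaches a neck. A neck reached by $k$ cords thus receives $k$ downward strands on the left and $k$ upward strands on the right.

Build the south ground and the south cords from the south clauses by the same rules, reflected in the horizontal line. They are clockwise.

\smallskip
\emph{Step 3: Boxes and necks.} If a neck is reached by $k$ cords, let $k$ nested arcs in the box pass through the corresponding port of the pivot. We join the cords to these arcs in one of two ways.
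\begin{itemize}
\item In a \textbf{straight} neck, each group of $k$ strands makes a positive half twist $\Delta_k$.
\item In a \textbf{crossed} neck, the two groups cross each other, in $k^2$ crossings.
\end{itemize}
Both reverse the nesting order, so the holder is the innermost cord in the box. If $\tau(x)$ is true, the contents of the box of $x$ are counterclockwise, the north neck is straight and the south neck is crossed. If $\tau(x)$ is false, we reflect the contents of the box in its vertical axis, the north neck is crossed and the south neck is straight. (See Figure \ref{fig}.) Thus the twins of a clause run through a straight neck exactly when the corresponding literal is true.

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,scale=0.5]
\foreach \s in {0,8}{
\begin{scope}[xshift=\s cm]
 \draw[dashed] (-2.2,-2.6) rectangle (2.2,2.6);
 \draw[fill=gray!20] (-1.7,-0.5) rectangle (1.7,0.5);
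 \foreach \x in {-0.7,0,0.7}{
   \draw (\x,1.1) ellipse (0.18 and 0.7);
   \draw (\x,-1.1) ellipse (0.18 and 0.7);}
 \draw[blue] (-1.3,2.6)--(-1.3,1.3)--(1.3,1.3)--(1.3,2.6);
 \draw[red] (-1.3,-2.6)--(-1.3,-1.3)--(1.3,-1.3)--(1.3,-2.6);
\end{scope}}
\draw[blue,->] (-1.3,4)--(-1.3,2.6); \draw[blue,->] (1.3,2.6)--(1.3,4);
\draw[red,->] (-1.3,-4)--(1.3,-2.6); \draw[red,->] (-1.3,-2.6)--(1.3,-4);
\draw[blue,->] (6.7,4)--(9.3,2.6); \draw[blue,->] (6.7,2.6)--(9.3,4);
\draw[red,->] (6.7,-4)--(6.7,-2.6); \draw[red,->] (9.3,-2.6)--(9.3,-4);
\end{tikzpicture}
\caption{The box of a true variable (left) and a false variable (right), with one cord in each neck. The gray rectangle stands for the rim and connectors.}
\label{fig}
\end{figure}

\emph{Step 4: One negative crossing per clause.} Follow the twins of a clause toward their anchor. Just before its three doors, insert in order:
\begin{enumerate}
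\item a short door $U_1$ that crosses only the outer twin, twice;
\item a positive crossing between the twins;
\item a short door $U_2$ that crosses only the twin that is now outer, twice;
\item a \emph{negative} crossing between the twins.
\end{enumerate}
The short doors belong to the ground and have connectors like any other door. We write $a_j$ for the twin that meets $U_j$.

\smallskip
The diagram $D(\tau)$ has size polynomial in that of $\varphi$. Note that a cord meets no rings other than its own doors. North cords miss south cords, different holders miss each other, and the holders of a dummy miss all other cords.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The link represented by $D(\tau)$ does not depend on $\tau$. We call it $L(\varphi)$.
\item The components of $L(\varphi)$ are unknotted, and its linking graph is $2$-connected. The twins of a clause with $r$ literals have linking number $r$.
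\item An isotopy removes the negative crossings of all clauses satisfied by $\tau$ and creates no new ones.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View a neck as an unoriented braid on $2k$ strands. The half twist $\Delta_{2k}$ is the product of the half twists of the two groups and a right-handed crossing of one group with the other. The two groups are oppositely oriented, so their positive crossing is the left-handed one. Hence the straight neck is $\Delta_{2k}$ times the crossed neck. Now rotate a box in space by $180^\circ$ about its vertical axis. This reflects its projection and preserves crossing signs. It multiplies one neck by a half twist and the other by an inverse half twist. With the right direction of rotation, it changes the value of that one variable.

(2) Rings are embedded, and the only self-crossings of a cord are one nugatory crossing in each of its crossed necks. The rims are cycles in the linking graph, each cord is joined to the rim of each of its Plates along three disjoint paths, and the two grounds are joined through each pivot. So deleting one vertex leaves the graph connected. Twins cross positively twice in each of their $r$ necks, and the two crossings from Step 4 have opposite signs.

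(3) Slide the negative crossing forward along the twins. Any strand it meets passes over both twins or under both, so it travels until it first reaches a straight neck. There it cancels against the half twist. Several clauses can use the same half twist, because any product of distinct commuting generators is a prefix of a positive word for $\Delta_k$.
\end{proof}

In particular, $L(\varphi)$ is positive if $\varphi$ is satisfiable. The converse is the first of our two key theorems. It is proved in Section \ref{secA}.

\begin{theorem}\label{sound}
If $L(\varphi)$ is a positive link, then $\varphi$ is satisfiable.
\end{theorem}

\subsection{From links to knots}

The second key theorem is proved in Section \ref{secB}.

\begin{theorem}\label{deplumb}
Let $L$ be a link of $m+1\ge3$ unknotted components whose linking graph is $2$-connected. Let $K$ be a knot with a minimal genus Seifert surface $F$ that is obtained from a Seifert surface of $L$ by plumbing on $m$ unknotted annuli. Suppose that the annuli lie in disjoint balls and that each has $N\ge\max\{2,g(K)\}$ full twists. If $K$ is positive, then $L$ is positive.
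\end{theorem}

These two theorems give our main result.

\begin{theorem}\label{main}
It is NP-hard to decide whether a given almost-positive knot diagram represents a positive knot.
\end{theorem}

\begin{proof}
Given a formula, add a new variable $z$ to every north clause and add the south clause $\neg z$. The new formula $\varphi$ is satisfiable exactly when the given one is. The assignment $\tau_0$ in which only $z$ is true satisfies every clause except $\neg z$. So Lemma \ref{basic}(3) turns $D(\tau_0)$ into an almost-positive diagram $E$ of $L=L(\varphi)$. Let $L$ have $m+1$ components, and put $N=c(E)+m$.

Consider the lenses between two rings of a Plate, between a holder and one of its doors, and between $a_j$ and $U_j$. Each is a two-sided face of $E$ bounded by a Seifert circle. Together they connect all components of $L$, so we can choose $m$ of them that join the components in a tree. Across each chosen lens attach a band with $2N$ positive crossings, whose edges are oppositely oriented. The result is an almost-positive diagram of a knot $K$, constructed in polynomial time. Each band raises the first Betti number of the canonical surface by one, so $2g(K)\le c(E)+m=N$.

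Suppose that $\varphi$ is satisfiable. The isotopies of Lemma \ref{basic} either miss a band or rotate it rigidly with its box. So they lead to a positive diagram of $K$.

Suppose conversely that $K$ is positive. By \cite[Sections 1 and 2]{FLL}, an almost-positive diagram yields a minimal genus Seifert surface by one of two procedures. The first is Seifert's algorithm. The second is a variant that leaves unsmoothed the negative crossing and one crossing joining the same two Seifert circles. In either case each chosen lens bounds a disc, with the twisted band attached on one side of it. The surface is therefore obtained from a Seifert surface of $L$ by plumbing on $m$ annuli with $N$ full twists. By Theorem \ref{deplumb}, $L$ is positive, and by Theorem \ref{sound}, $\varphi$ is satisfiable.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item It is NP-hard to decide whether a knot is homogeneous.
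\item If every almost-positive diagram of a non-positive knot has a certificate of non-positivity that can be checked in time polynomial in the size of the diagram, then $\mathrm{NP}=\mathrm{coNP}$.
\end{enumerate}
\end{corollary}

\begin{proof}
A knot with an almost-positive diagram is strongly quasipositive \cite{FLL}, so it is homogeneous exactly when it is positive \cite{Baa}. This gives (1). The hypothesis of (2) puts an NP-hard problem in coNP.
\end{proof}

\section{Proof of Theorem \ref{sound}}\label{secA}

In this section $D$ is a positive diagram of a link with unknotted components. We use the following result.

\begin{theorem}[Stoimenow \cite{St05}; see also \cite{Bu1}]\label{stoi}
For a connected positive diagram, $|V_1|$ is the first Betti number of the reduced Seifert graph.
\end{theorem}

\subsection{Necklaces}

Two components of $D$ with linking number $\ell$ cross exactly $2\ell$ times. So they are disjoint if $\ell=0$. If $\ell=1$ we say that they \textbf{clasp}. We need three more observations.

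First, no two self-crossings of a component $R$ are interlaced along $R$. Indeed, Seifert's algorithm gives a minimal genus surface for a positive diagram \cite{Cr}, so the Seifert graph of $R$ alone is a tree.

Second, a self-crossing cuts $R$ into two closed loops. If $U$ clasps $R$, then both crossings with $U$ lie on the same loop, because two closed curves cross an even number of times.

Third, the crossings with $U$ cut $R$ into two arcs, on which the winding number of $U$ takes different values. If $W$ clasps $R$ and misses $U$, then both crossings with $W$ lie on the same arc.

\begin{definition}
A \textbf{chain} is a sequence of components in which consecutive members clasp and all others are disjoint. For a chain $U,R,W$, let $k_R(U,W)$ be the number of self-crossings of $R$ that put $U$ and $W$ on different loops.

For a chain $U,R,R',W$, the two crossings of $R$ with $R'$ cut each of $R$ and $R'$ into two oriented arcs. The \textbf{caps} are the arc of $R$ that misses $U$ and the arc of $R'$ that misses $W$. Put $p(U,R,R',W)=1$ if the caps begin at the same crossing, and $p(U,R,R',W)=0$ otherwise.
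\end{definition}

\begin{definition}
A \textbf{Necklace} is a cyclic sequence of $n\ge5$ components in which consecutive members clasp and all others are disjoint. Its \textbf{twisting} in $D$ is the sum of the $n$ numbers $k$ and the $n$ numbers $p$ belonging to its chains of three and four consecutive members.
\end{definition}

\begin{lemma}\label{neck}
If a Necklace has twisting $0$ or $2$ in one positive diagram, then it has the same twisting in every positive diagram.
\end{lemma}

\begin{proof}
Delete all other components, and let $t$ be the twisting. We find the Seifert graph in two stages.

First smooth all self-crossings. Each component $R$ becomes a tree of circles, and its two clasps lie on circles at distance $k_R$ in this tree. The circles off the path between these two only contribute trees hanging from the Seifert graph, so we discard them. What remains is a cyclic row of circles, with neighbors joined by a self-crossing or by a clasp.

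Now smooth the clasps. When $p=1$, the two circles exchange their caps and remain two circles, joined by two crossings. When $p=0$, the caps form a small circle, and the other two arcs are spliced together.

If $t>0$, the cyclic row is divided into $t$ runs by the self-crossings and the clasps with $p=1$. Each run becomes one Seifert circle, and each small circle is joined only to the circle of its run. The Seifert graph is bipartite, so $t$ is even. The reduced Seifert graph is a tree if $t=2$, and has exactly one cycle if $t\ge4$. If $t=0$, the splices produce two long circles, and each of the $n$ small circles is joined to both.

By Theorem \ref{stoi}, $|V_1|$ is $n-1$ if $t=0$, is $0$ if $t=2$, and is $1$ otherwise. Since $V_1$ is a link invariant, the lemma follows.
\end{proof}

\subsection{Reading an assignment from a positive diagram}

From now on $D$ is an arbitrary positive diagram of $L(\varphi)$. We keep the names of the components. Which components clasp and which are disjoint is decided by linking numbers, so it is the same in $D$ as in $D(\tau)$ for every pair that is not a pair of twins.

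Each Necklace below contains at most one twin of any clause, so its subdiagram in $D(\tau)$ is positive. There every $p$ is $0$, because the caps are the two sides of a coherently oriented lens. The only self-crossings are in crossed necks, and each separates the port in the adjacent box from the other ports of its cord. This gives the twisting in $D(\tau)$, and Lemma \ref{neck} transfers it to $D$.

The following Necklaces have twisting $0$:
\begin{itemize}
\item a rim;
\item a cord, two of its doors from the same port, their connectors, and either of the two arcs of the rim between these connectors. Here $U_j$ is allowed as a door of the anchor of $a_j$.
\end{itemize}
So all of their numbers $k$ and $p$ vanish in $D$. In particular, no self-crossing of a cord $c$ separates two doors of one port. For two ports $P,Q$ of $c$, we may therefore write $k_c(P,Q)$ for the number of self-crossings separating them.

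We also use two kinds of \textbf{circuit}, that is, cyclic sequences of Plates and cords.
\begin{itemize}
\item[(I)] The north ground, a north cord through the box of a variable $x$, the pivot of $x$, a south cord through this box, the south ground, and then the south holder, pivot and north holder of a dummy $y\ne x$.
\item[(II)] A twin of a north clause containing $x$ and $x'$, the pivot of $x$, the south holder of $x$, the south ground, the south holder of $x'$, and the pivot of $x'$. We also allow north and south to be exchanged.
\end{itemize}

\begin{lemma}\label{circuit}
For each circuit, $\sum_c k_c(P_c,Q_c)=2$ in $D$. The sum is over the cords of the circuit, and $P_c,Q_c$ are the two ports of $c$ that the circuit uses.
\end{lemma}

\begin{proof}
Choose one of the three doors in each port used. In each Plate, join the two chosen doors through their connectors and an arc of the rim. With the cords, this gives a Necklace. Exactly one neck of each of its two boxes is crossed in $D(\tau)$, so its twisting is $2$.

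Consider a chain of three or four consecutive members that has no cord except possibly at an end. Connectors are at least three steps apart on the rim, so this chain lies in one of the Necklaces of twisting $0$ above. It contributes nothing. The remaining terms are the numbers $k_c(P_c,Q_c)$ and the numbers $p$ of the clasps between cords and doors. We will choose the doors so that the latter vanish.

Let $X$ be a door of a cord $c$, with connector $C$. The cap of $X$ is its arc that misses $C$. Let $I_X$ be the arc of $c$, between the two crossings with $X$, that begins where this cap ends. For any other door $Y$ of $c$, we have $p(Y,c,X,C)=1$ exactly when $Y$ meets $I_X$. This never happens when $X$ and $Y$ are in the same port. Hence the three arcs $I_X$ of a port are disjoint, and any other door meets at most one of them.

Of the nine pairs of doors $X\in P_c$ and $Y\in Q_c$, at most three have $Y$ meeting $I_X$, and at most three have $X$ meeting $I_Y$. We choose one of the remaining pairs for each cord.
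\end{proof}

For a cord $c$ through the box of $x$, let $\ell(c,x)$ be the number of self-crossings of $c$ in $D$ that separate its anchor from its port at $x$.

\begin{lemma}\label{assign}
There is an assignment with the following property. For every north cord $c$ through the box of $x$, the number $\ell(c,x)$ is $0$ if $x$ is true and $1$ if $x$ is false. For south cords the values are reversed.
\end{lemma}

\begin{proof}
Let $S_1$ and $S_2$ be the sums of $\ell$ over the two holders of the first and second dummy. Let $c$ and $c'$ be a north and a south cord through the box of a variable $x$ that is not a dummy, and put $S=\ell(c,x)+\ell(c',x)$. Circuits of type (I) give
\[
S+S_1=S+S_2=S_1+S_2=2.
\]
Hence $S=S_1=S_2=1$, for every choice of $c$ and $c'$. Declare a variable true when $\ell=0$ for its north holder.
\end{proof}

\subsection{Counting the crossings between twins}

We need one planar lemma. Its use of $K_{3,3}$ is familiar from the theory of string graphs \cite{Kr}.

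\begin{lemma}\label{doors}
Fix a port of a Plate with rim $Z$. Let $T_1,T_2$ be disjoint closed curves made of arcs of cords in $D$, each crossing each of the three doors of the port exactly twice. Then $T_1$ separates $T_2$ from $Z$ in the plane, or $T_2$ separates $T_1$ from $Z$.
\end{lemma}

\begin{proof}
Suppose not. Let $X_1,X_2,X_3$ be the doors, and let $q_i$ be a crossing of $X_i$ with its connector $C_i$. The crossings with $T_1$ cut $X_i$ into two arcs. These lie in different complementary regions of $T_1$, since their winding numbers differ. The set $C_i\cup Z$ is connected and misses $T_1$, so $q_i$ is in the same region as $T_2$. Thus the arc containing $q_i$ contains both crossings with $T_2$. The same holds with $T_1$ and $T_2$ exchanged. So if we leave $q_i$ along $X_i$, we meet $T_1$ first in one direction and $T_2$ first in the other.

Fix points $t_j\in T_j$ and $w\in Z$. Join $q_i$ to $t_j$ by following $X_i$ to this first crossing and continuing in $T_j$. Join $q_i$ to $w$ inside $C_i\cup Z$. We have drawn $K_{3,3}$ in the plane so that edges without a common endpoint are disjoint. This contradicts the Hanani--Tutte theorem \cite{Tu}.
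\end{proof}

\begin{proof}[Proof of Theorem \ref{sound}]
Suppose that the assignment of Lemma \ref{assign} violates a clause. By symmetry, let it be a north clause $x_1\vee\dots\vee x_r$, with twins $a_1,a_2$. We will find $2r+2$ crossings between the twins. This is impossible, as their linking number is $r$.

Each $x_i$ is false. So $a_j$ has exactly one self-crossing $z_j^i$ that separates its anchor from its port at $x_i$. Let $T_j^i$ be the loop at $z_j^i$ that contains the crossings with this port. The south holders of the $x_i$ have $\ell=0$. For $i\ne h$, a circuit of type (II) therefore shows that two self-crossings of $a_j$ separate the ports at $x_i$ and $x_h$. These can only be $z_j^i$ and $z_j^h$. So these two crossings are distinct, and neither loop meets the port of the other. As self-crossings are not interlaced, $T_j^1,\dots,T_j^r$ are disjoint subarcs of $a_j$. Removing them leaves a closed curve $B_j$. It passes through each $z_j^i$ and contains all crossings of $a_j$ with its anchor, including those with $U_j$.

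Fix $i$. We claim that one of
\begin{equation}\label{three}
T_1^i\cap T_2^i,\qquad T_1^i\cap B_2,\qquad B_1\cap T_2^i
\end{equation}
is non-empty. Let $W$ be the union of the rim of the pivot of $x_i$, its south doors and their connectors, the south holder of $x_i$, both grounds, and the pivot and holders of one dummy. This is connected. It meets the twins only at their anchor, so it meets $B_1$ and $B_2$ and misses $T_1^i$ and $T_2^i$. Suppose that the sets \eqref{three} are empty. Then $T_2^i\cup B_2\cup W$ joins $T_2^i$ to the rim while missing $T_1^i$, and likewise with the indices exchanged. This contradicts Lemma \ref{doors} for the north port of $x_i$.

Next, $B_1\cap B_2$ is non-empty. Otherwise $U_2$ and its connector would join $B_2$ to the rim of the ground while missing $B_1$, and $U_1$ would do the same for $B_1$. This contradicts Lemma \ref{doors} for the anchor.

We have found $r+1$ disjoint non-empty sets of crossings between $a_1$ and $a_2$. Each is the intersection of two closed curves, so each has at least two points.
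\end{proof}

\section{Proof of Theorem \ref{deplumb}}\label{secB}

We will show that the twisted annuli can be seen in every positive diagram of $K$, and that smoothing one crossing in each gives back $L$.

\subsection{Guts}

Cut the exterior of a non-trivial knot along a maximal family of disjoint, non-parallel, minimal genus Seifert surfaces. Decompose the resulting sutured manifold along a maximal family of product annuli and product discs, and discard the product components. What is left is called the \textbf{guts}.

\begin{theorem}[Agol--Zhang {\cite[Theorem 1.1]{AZ}}]\label{az}
The guts obtained from any two sets of choices are carried to each other, as sutured manifolds, by an isotopy of the knot exterior.
\end{theorem}

For a Seifert surface $G$, let $H(G)$ be its complementary sutured manifold. A \textbf{horizontal surface} in $H(G)$ is a minimal genus Seifert surface for $\partial G$ whose boundary is the sutures. We form guts of $H(G)$ in the same way, using a maximal family of horizontal surfaces.

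Suppose that $G$ is a Murasugi sum of $G_1$ and $G_2$ along a disc $\delta$, with $G_i$ in a ball $B_i$ and $\partial B_1=\partial B_2$. We identify $H(G_i)$ with the complement of $G_i$ in $B_i$, and so with a part of $H(G)$. For an iterated sum we repeat this identification.

\begin{lemma}\label{sum}
If a minimal genus Seifert surface of a knot is an iterated Murasugi sum of surfaces $G_1,\dots,G_r$, then the union of guts of $H(G_1),\dots,H(G_r)$ is a choice of guts for the knot.
\end{lemma}

\begin{proof}
The summands have minimal genus \cite{Ga}. For a single sum, use the dual surface (compare \cite{Ka}): replace $\delta$ by the complementary disc in $\partial B_1$, and push $G_1-\delta$ and $G_2-\delta$ off $G$ to opposite sides. This horizontal surface cuts $H(G)$ into two layers. One is $H(G_1)$ with the product $(G_2-\delta)\times I$ attached along product discs. The other is $H(G_2)$ with $(G_1-\delta)\times I$ attached in the same way.

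A horizontal surface in $H(G_i)$ extends across the attached product by a level surface. Conversely, a horizontal surface in the layer is incompressible. It can therefore be isotoped to meet each of the product discs in one arc, and then to be level in the product. So maximal families in $H(G_1)$ and $H(G_2)$, together with $G$ and the dual surface, give a maximal family once parallel copies are discarded. Decomposing first along the product discs removes the attached products. Induction gives the lemma.
\end{proof}

If $A$ is an unknotted annulus with $N\ge2$ full twists, then $H(A)$ is a solid torus with two sutures, each winding $N$ times around it. We call this an \textbf{$N$-torus}. Its horizontal surfaces are boundary-parallel, and it is its own guts. Its core is a small circle around a cross-section of $A$.

\subsection{Twisted annuli in a positive diagram}

The canonical surface of a reduced positive diagram is an iterated Murasugi sum, along Seifert discs, of the surfaces of the blocks of the Seifert graph \cite{Cr}. Each block is a $2$-connected plane bipartite graph $\Gamma$, possibly with parallel edges. Its surface $F_\Gamma$ has a disc for each vertex and a half-twisted band for each edge, and comes from a special alternating diagram.

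Call an edge $e$ of $\Gamma$ \textbf{splitting} if some face contains both ends of $e$ but not $e$ itself. Equivalently, $\Gamma$ is the union of subgraphs $\Gamma_1,\Gamma_2$ that meet only in $e$ and each have more than one edge. This says that the cycle matroid of $\Gamma/e$ is disconnected. In this case $e$ and an arc across the face form a circle. A sphere through this circle that contains the band of $e$ shows that $F_\Gamma$ is a plumbing of $F_{\Gamma_1}$ and $F_{\Gamma_2}$ along that band. We split repeatedly until no splitting edges remain, and call the resulting graphs the \textbf{pieces} of the diagram.

\begin{lemma}\label{piece}
Let $\Gamma$ be a piece. Suppose that guts of $H(F_\Gamma)$ contain an $N$-torus, with $N\ge2$, whose sutures are homotopically non-trivial in $H(F_\Gamma)$. Then $\Gamma$ is a cycle of length $2N$, and the $N$-torus is $H(F_\Gamma)$.
\end{lemma}

\begin{proof}
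A suture of the $N$-torus is parallel to a simple closed curve $\gamma$ on a minimal genus Seifert surface $\Sigma$ of $\partial F_\Gamma$. This curve is essential in $\Sigma$, so it is not a proper power in $\pi_1(\Sigma)$. Its push-off to one side is an $N$th power in $\pi_1(S^3-\Sigma)$.

Every minimal genus Seifert surface of a special alternating link is the canonical surface of a special alternating diagram. This is due to Hirasawa--Sakuma and Banks; see \cite[Corollary 1.3]{Gr}. So $\Sigma=F_{\Gamma'}$ for some reduced such diagram. By the flyping theorem \cite{MT}, $\Gamma'$ and $\Gamma$ have the same cycle matroid. Thus $\Gamma'$ is $2$-connected with no splitting edge, and it suffices to show that $\Gamma'$ is a cycle.

The complement of $\Sigma$ retracts onto a graph $\Theta$. This has one vertex above the plane, one below, and an edge through each face of $\Gamma'$. The push-off sends one color class of vertices of $\Gamma'$ up and the other down. All bands twist in the same direction. So each edge, directed from the first class to the second, is sent through the face on a fixed side of it, say the left. Distinct edges at a vertex give distinct faces, since $\Gamma'$ is $2$-connected. Hence the push-off is an immersion $\Gamma'\to\Theta$.

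Represent $\gamma$ by a periodic path without backtracking. Let its edge $e_j$ run from $v_{j-1}$ to $v_j$, and be sent through the face $f_j$. Then $f_{j+1}\ne f_j$. The image is a proper power and the path is not, so the sequence $(f_j)$ has an even period $d$ that is not a period of the path. Lifts under an immersion are unique, so $v_{j+d}\ne v_j$ for all $j$.

The edges $e_j$ and $e_{j+d}$ run in the same direction around $f_j$. So the four distinct vertices
\[
v_{j-1},\quad v_j,\quad v_{j+d-1},\quad v_{j+d}
\]
occur in this cyclic order on its boundary. The face $f_{j-1}$ contains the first and third, and $f_{j+1}$ contains the second and fourth. Arcs joining these pairs outside $f_j$ must cross, so $f_{j-1}=f_{j+1}$.

Every vertex of the path therefore lies on both $f_0$ and $f_1$. As no edge is splitting, so does every edge of the path. The path contains a cycle, which must then be the whole boundary of both faces. Hence $\Gamma'$ is this cycle, and $\Gamma$ is a cycle too. Finally, the surface of a cycle of length $2n$ is an annulus with $n$ full twists, so $n=N$.
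\end{proof}

Now let $K$, $F$ and $L$ be as in Theorem \ref{deplumb}. Let $c_1,\dots,c_m$ be small circles around the $m$ twisted annuli. By the \textbf{crossing circle} of a crossing we mean a small circle around its band in the canonical surface.

\begin{lemma}\label{visible}
A reduced positive diagram $D'$ of $K$ has crossings $e_1,\dots,e_m$ whose crossing circles form a link isotopic to $c_1\cup\dots\cup c_m$ in the exterior of $K$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sum} to $F$. The guts of $K$ contain $m$ $N$-tori with cores $c_1,\dots,c_m$. Their sutures are parallel to essential curves on the incompressible surface $F$, so they are non-trivial in the knot group.

Apply Lemma \ref{sum} also to the canonical surface of $D'$, split into the surfaces of its pieces. By Theorem \ref{az} and Lemma \ref{piece}, an isotopy carries the $m$ $N$-tori to the manifolds $H(F_\Gamma)$ of $m$ different pieces, each a cycle of length $2N$.

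Every piece has positive first Betti number, and these numbers add up to $2g(K)$. So fewer than $2g(K)\le2N$ splittings were made. Each of our cycles thus has an edge $e_i$ at which no splitting was made. At every stage of the decomposition, the crossing circle of $e_i$ lies in the ball of the summand containing $e_i$. So it is a core of the corresponding $H(F_\Gamma)$.
\end{proof}

\subsection{Recovering the link}

\begin{lemma}\label{annuli}
Let $A$ be an annulus properly embedded in the exterior $E(L)$. If one boundary curve is a meridian and the other is essential in $\partial E(L)$, then $A$ is boundary-parallel.
\end{lemma}

\begin{proof}
Every component of $L$ has non-zero linking number with at least two others. So the only slope homologous to a meridian, up to sign, is that meridian itself. Hence $A$ extends to a sphere meeting one component twice. The linking graph is $2$-connected, so all other components lie on one side of this sphere. The other side contains only an arc of an unknot, and this arc is unknotted.
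\end{proof}

\begin{proof}[Proof of Theorem \ref{deplumb}]
Take $D'$ and $e_1,\dots,e_m$ from Lemma \ref{visible}. Smoothing these $m$ crossings along the orientation gives a positive diagram of a link $L'$. We show that $L'=L$.

Perform $0$-surgery on $c_1,\dots,c_m$, and let $X$ be the exterior of $K$ in the resulting manifold. (This is the knotification of $L$ used in \cite{OS}.) Each $c_i$ bounds a disc that meets $F$ in one arc across the twisted annulus. After surgery this disc closes up to a sphere meeting $K$ twice. These spheres give a family $\mathcal A$ of $m$ annuli in $X$ with meridional boundary, and $X$ cut along $\mathcal A$ is $E(L)$. By Lemma \ref{visible}, the crossing circles give a second family $\mathcal A'$ of $m$ such annuli in the same manifold $X$, and $X$ cut along $\mathcal A'$ is $E(L')$.

A regular neighborhood of $\partial X\cup\mathcal A$ is a product $P\times S^1$ whose fibers are meridians, with $\chi(P)=-m$. We have $X=(P\times S^1)\cup E(L)$, glued along the union $T$ of the boundary tori of $E(L)$. Since $L$ is non-split, $T$ is incompressible and $X$ is irreducible.

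Isotope $\mathcal A'$ to meet $T$ minimally. The curves of intersection are then essential in both. Suppose that an annulus of $\mathcal A'$ meets $T$, and follow it from $\partial X$. Its first part lies in $P\times S^1$ and begins at a fiber, so it ends at a fiber, which is a meridian of $L$. Its next part lies in $E(L)$, and is boundary-parallel by Lemma \ref{annuli}. This contradicts minimality.

So $\mathcal A'$ lies in $P\times S^1$. After an isotopy it is the product of $S^1$ with $m$ disjoint arcs in $P$. Cutting $P$ along these arcs gives a surface of Euler characteristic $0$. Since $E(L')$ is connected, every component of this surface contains a boundary circle coming from $T$, as well as one coming from $\partial X$. So every component is an annulus, and $E(L')$ is $E(L)$ with collars attached.

This gives an orientation-preserving homeomorphism $E(L')\to E(L)$ that takes oriented meridians to oriented meridians. It extends over $S^3$, so $L=L'$, and $L$ is positive.
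\end{proof}

\end{document}
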